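# Counting Answers to Existential Questions Without Grids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dell, Roth, and Wellnitz classified the complexity of counting answers to conjunctive queries into five cases, ranging from polynomial time to #A[2]-equivalence. Their proof rests on a rooted version of the Excluded Grid Theorem and on the earlier trichotomy of Chen and Mengel. We give a short proof that uses neither. It covers all five cases, the lower bound under SETH, linear combinations of queries, and existential and universal formulas with negations and inequalities on the free variables.

The combinatorial core is one induction with Ramsey's theorem. It shows that a large well-linked set is met by many pairwise intersecting connected sets, no three of which share a vertex. A single encoding of constraint networks along connected sets then gives every hardness result.

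## 1 Introduction

Counting the tuples that a query selects from a database is a basic task in database theory. A *conjunctive query* is a formula

$$x_1\dots x_k\ \exists y_1\dots\exists y_\ell:\ a_1\wedge\dots\wedge a_m$$

with relational atoms $a_i$. Its *answers* in a database are the assignments to the free variables $x_i$ that make it true.

Queries tend to be far smaller than databases, which suggests two ways to measure the cost of counting answers. In *data complexity*, one fixes the query and asks for the best exponent of the running time. In *parameterized complexity*, one fixes a class $\Delta$ of queries and takes the size of the query as the parameter. We write $\#\mathsf{Hom}(\Delta)$ for the latter problem.

### 1.1 Context and Previous Work

Grohe [12] classified the case without free variables, and Dalmau and Jonsson [6] the case without quantified variables. Both hardness proofs use the Excluded Grid Theorem. Building on these results and on Durand and Mengel [8], Chen and Mengel [2] showed that $\#\mathsf{Hom}(\Delta)$ is polynomial-time solvable, W[1]-equivalent, or #W[1]-hard. They later extended this to existential positive queries [3].

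Dell, Roth, and Wellnitz [7] split the last case into three. Their classification has since been carried over to queries with ontologies [10]. Its hardest part is #A[2]-hardness, and we know of no other proof of that part. Their argument turns a well-linked set into a tangle and applies the rooted grid theorem of Marx, Seymour, and Wollan [17] to obtain a half-grid attached to the free variables. Hardness is then transported by a normalization theorem adapted from [11], a grid-tiling reduction, a reduction along query minors, and a reduction from Gaifman graphs to structures.

It is known that connected sets with bounded overlap can replace minors in such reductions. See the embeddings of Marx [16], the graph deconstructions of Chen and Müller [4], and the recent use of clique embeddings by Lanzinger [15]. It is also known that large treewidth forces many pairwise touching connected sets with every vertex in at most two of them, called a *bramble of congestion two*. Reed and Wood [20] obtain one from a path that hits a bramble, the Kostochka–Thomason theorem, and the Lovász Local Lemma. Hatzel et al. [14] obtain better bounds from path-of-sets systems. These statements do not attach the sets to prescribed vertices, which is essential when there are free variables.

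The argument closest to ours is that of Edwards, Muzi, and Wollan [9] for digraphs. They start with a path through a well-linked set and uncross many linkages, one pair at a time. Two of our ingredients appear there: Ramsey's theorem applied to sets of congestion two, and the final union of rows with columns.

### 1.2 Our Contributions

We give a new proof of the main theorem of [7]. The parameters are defined in Section 2.

**Theorem 1 (Dell, Roth, and Wellnitz).** *Let $\Delta$ be a recursively enumerable class of minimal conjunctive queries of bounded arity.*

1. *If the queries and their contracts have bounded treewidth, then $\#\mathsf{Hom}(\Delta)$ is solvable in polynomial time.*
2. *If the contracts have bounded treewidth but the queries do not, then $\#\mathsf{Hom}(\Delta)$ is W[1]-equivalent.*
3. *If the contracts have unbounded treewidth and the dominating star size is bounded, then $\#\mathsf{Hom}(\Delta)$ is #W[1]-equivalent.*
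4. *If the dominating star size is unbounded, then $\#\mathsf{Hom}(\Delta)$ is #W[2]-hard. Moreover, under SETH, for no fixed minimal query $q$ and no $\varepsilon>0$ can the answers to $q$ in $n$-element databases be counted in time $O(n^{\mathsf{dss}(q)-\varepsilon})$.*
5. *If the linked matching number is unbounded, then $\#\mathsf{Hom}(\Delta)$ is #A[2]-equivalent.*

*The same holds for quantum queries, with fixed-parameter tractability in the first case. All statements also hold when queries and databases are restricted to simple graphs.*

Call a formula *admissible* if it has the form $\bar x\,\exists\bar y:\psi$ or $\bar x\,\forall\bar y:\psi$, where $\psi$ is built with $\wedge$ and $\vee$ from relational atoms, and from negated atoms and inequalities that involve only free variables.

**Theorem 2 (Dell, Roth, and Wellnitz).** *From each admissible formula $\varphi$ one can compute a quantum query $Q_\varphi$ such that the following holds. For every recursively enumerable class $\Phi$ of admissible formulas of bounded arity, counting answers to formulas in $\Phi$ is equivalent to $\#\mathsf{Hom}(\{Q_\varphi\mid\varphi\in\Phi\})$, and is thus classified by Theorem 1. The SETH bound holds for $\varphi$ with exponent $\mathsf{dss}(Q_\varphi)$.*

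Besides the standard complete problems, we use only three textbook facts, listed in Section 2. In particular, the cases that [7] imports from [2] are proved here as well. Two auxiliary results of [7] are not needed and are not reproved: the rooted grid theorem, and the explicit description of $Q_\varphi$ for conjunctive queries with inequalities.

### 1.3 Techniques and Overview

**Rooted brambles.** The main new step is Lemma 14. We start from single vertices of a well-linked set and repeatedly extend them along a linkage. After each extension, Ramsey's theorem either gives the desired bramble or restores disjointness. Running this process once produces rows, and running it again produces columns. No initial path and no uncrossing are needed. Every set meets the well-linked set because it started there.

**One encoding.** All source problems are written as networks of binary constraints. Lemma 8 copies each variable of a network along a connected set of the query, directly for structures of any bounded arity. Each hardness proof then amounts to naming the sets.

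**Colors and linear combinations.** We remove colors with a finite-difference form of the cloning argument in [3, 7]. We isolate the terms of a linear combination by Dedekind's argument for the independence of characters, following Bressan, Lanzinger, and Roth [1].

Section 3 sets up the reductions, Section 4 treats conjunctive queries, and Section 5 treats linear combinations and formulas.

## 2 Preliminaries

**Structures and queries.** Databases are finite relational structures, with relations given as lists of tuples. We write $H[W]$ for the substructure induced by $W$. The *Gaifman graph* $\Gamma$ of $H$ joins two distinct vertices if they occur in a common tuple. Adjacency, connectivity, and treewidth always refer to $\Gamma$. Connected sets are nonempty.

We identify a conjunctive query with a pair $q=(H,X)$, where $H$ is a structure and $X\subseteq V(H)$ is the set of free variables. We put $Y=V(H)\setminus X$. An *answer* to $q$ in $G$ is a map $X\to V(G)$ that extends to a homomorphism $H\to G$. The number of answers is $\#q(G)$.

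Two queries are *equivalent* if they have the same number of answers in every database. A query is *minimal* if no equivalent query has fewer vertices. A *quantum query* is a formal sum $Q=\sum_i\lambda_iq_i$ of pairwise inequivalent minimal queries over one signature, with nonzero rational coefficients. Its *support* is the set of the $q_i$, and $\#Q=\sum_i\lambda_i\,\#q_i$.

In the *graph setting*, queries and databases are simple graphs, viewed as symmetric irreflexive relations. Every database we construct for a simple graph query is again a simple graph, so we treat both settings together.

**Structural parameters.** A *component* of $q$ is a connected component $C$ of $\Gamma[Y]$. Let $N(C)\subseteq X$ be its neighborhood.

- The *contract* of $q$ is obtained from $\Gamma[X]$ by turning every $N(C)$ into a clique.
- The *dominating star size* $\mathsf{dss}(q)$ is the maximum of $|N(C)|$, or $0$ if $Y=\emptyset$.
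- A vertex set $S$ of a graph is *node-well-linked* if any two disjoint sets $A,B\subseteq S$ of equal size are joined by $|A|$ vertex-disjoint paths.
- The *linked matching number* is the largest size of a matching between $X$ and $Y$ in $\Gamma$ whose endpoints in $Y$ are node-well-linked in $\Gamma[Y]$.

For a quantum query, each parameter is the maximum over the support.

**Complexity.** Reductions are parameterized Turing reductions. A problem is *equivalent* to a class if it reduces to and from a complete problem for that class. As in [7, 11], the complete problems for W[1], #W[1], and #W[2] are $\mathsf{Clique}$, $\#\mathsf{Clique}$, and $\#\mathsf{DomSet}$. The complete problem for #A[2] is to count the answers to a formula $\bar x\,\forall\bar y:\psi$ in a given structure. Here $\psi$ is any quantifier-free formula, with equality, negation, and unbounded arity allowed, and the parameter is the length of the formula.

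SETH states that for every $\delta>0$ there is a $w$ such that $w$-SAT on $v$ variables cannot be solved in time $O(2^{(1-\delta)v})$. Our lower bound is an explicit reduction from SAT, so it does not depend on the status of this hypothesis (see [15] for reported refutations of ETH). Running times include reading the input.

**Fact 3 (Ramsey).** *For all $k,t$ there is a number $R(k,t)$ such that every graph on $R(k,t)$ vertices has a clique of size $k$ or an independent set of size $t$.*

**Fact 4 ([19]; see also [13]).** *Every class of graphs of unbounded treewidth contains arbitrarily large node-well-linked sets.*

**Fact 5 (dynamic programming; see [6, 11]).** *Homomorphisms from structures of bounded arity and bounded treewidth can be counted in polynomial time.*

## 3 Constraint networks and colored queries

**Definition 6.** A *network* $I$ has variables $1,\dots,k$, each either free or quantified, and a finite domain for each variable. Some pairs of distinct variables carry a *constraint*, which is a table of allowed pairs of values. An assignment to some of the variables is *valid* if it satisfies all constraints among them. A *solution* is a valid assignment to all variables. An *answer* is the restriction of a solution to the free variables, and $\#I$ is the number of answers.

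The *shape* of $I$ records $k$, the set of free variables, and the set of constrained pairs. We parameterize networks by $k$.

An *$H$-colored* structure is a structure $G$ together with a homomorphism $\chi\colon G\to H$. A homomorphism $h\colon H\to G$ is *color-prescribed* if $\chi\circ h=\mathrm{id}$. The restrictions of such homomorphisms to $X$ are the *color-prescribed answers* to $(H,X)$.

### 3.1 Color-prescribed Answers Under Embeddings

**Definition 7.** An *embedding* of a shape into $(H,X)$ with *congestion* $c$ consists of connected sets $B_1,\dots,B_k\subseteq V(H)$ such that:

- every vertex lies in at most $c$ of the sets;
- $B_i$ meets $X$ if and only if variable $i$ is free;
- if $i,j$ is a constrained pair, then $B_i$ and $B_j$ intersect or are joined by an edge.

The next lemma adapts the encoding of [4, 16] to free variables.

**Lemma 8.** *Let $I$ be a network with domains of size at most $n$. Suppose its shape is embedded with congestion $c$ into a query $(H,X)$ of arity at most $r$. Then an $H$-colored structure $G$ with at most $|V(H)|\,n^c$ vertices and exactly $\#I$ color-prescribed answers can be computed in time $f(H,k)\,n^{cr}$, for a computable function $f$.*

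*Proof.* Let $Z(v)=\{i\mid v\in B_i\}$. The vertices of $G$ are the pairs $(v,\alpha)$, where $v\in V(H)$ and $\alpha$ is a valid assignment to $Z(v)$. The color of $(v,\alpha)$ is $v$. For each relation symbol $R$, put $((v_1,\alpha_1),\dots,(v_p,\alpha_p))$ into $R^G$ if $(v_1,\dots,v_p)\in R^H$ and the $\alpha_j$ are restrictions of one valid assignment to $Z(v_1)\cup\dots\cup Z(v_p)$. The size and time bounds follow from $|Z(v)|\le c$.

Every solution $\alpha$ gives the color-prescribed homomorphism $v\mapsto(v,\alpha|_{Z(v)})$. Conversely, let $v\mapsto(v,\alpha_v)$ be a color-prescribed homomorphism. Adjacent vertices agree on their common variables. Since $B_i$ is connected, all $\alpha_v$ with $v\in B_i$ give variable $i$ the same value. So the $\alpha_v$ combine to one assignment $\alpha$. Every constrained pair lies in some $Z(v)$, or in $Z(u)\cup Z(v)$ for adjacent $u,v$. Hence $\alpha$ is a solution.

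Finally, $\bigcup_{x\in X}Z(x)$ is exactly the set of free variables of $I$. So two solutions agree on the free variables if and only if their homomorphisms agree on $X$. ∎

### 3.2 Reducing Color-prescribed to Uncolored Answers

Fix a query $q=(H,X)$ and an $H$-colored structure $G$. For $J\subseteq X$, obtain $G_J$ by replacing each vertex whose color is in $J$ with two copies. A tuple belongs to a relation of $G_J$ exactly when its projection belongs to that relation of $G$.

**Lemma 9.** *For every query $q'=(H',X')$,*

$$\sum_{J\subseteq X}(-1)^{|X\setminus J|}\,\#q'(G_J)=\sum_a\ \prod_{x\in X}\bigl(2^{m_x(a)}-1\bigr).\tag{1}$$

*Here $a$ ranges over the answers to $q'$ in $G$, and $m_x(a)$ is the number of variables in $X'$ that $a$ sends to color $x$.*

*Proof.* A map into $G_J$ is a homomorphism exactly when its projection is one. So the answers in $G_J$ are precisely the lifts of answers in $G$. An answer $a$ has $\prod_{x\in J}2^{m_x(a)}$ lifts. Expanding the product on the right gives (1). ∎

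The identity yields the following facts from [3, 7].

**Lemma 10.**

*(a) Two queries are equivalent if and only if there are homomorphisms in both directions that are bijective between the sets of free variables. In particular, equivalence is decidable.*

*(b) If $(H,X)$ is minimal, then every endomorphism of $H$ that permutes $X$ is an automorphism. Hence equivalent minimal queries are isomorphic.*

*Proof.* (a) Composition with such homomorphisms injects each set of answers into the other.

Conversely, let $q$ and $q'$ be equivalent, and take $G=H$ with the identity coloring. For $q$, the right side of (1) is positive, because the identity contributes $1$ and no term is negative. It is therefore positive for $q'$ too. So some homomorphism $H'\to H$ maps $X'$ onto a superset of $X$. By symmetry $|X'|=|X|$, so this homomorphism maps $X'$ bijectively onto $X$. The other direction is symmetric.

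(b) Let $h$ be such an endomorphism. By (a), applied to $h$ and the inclusion map, $(H,X)$ is equivalent to $(H[h(V(H))],X)$. By minimality $h$ is surjective, and a surjective endomorphism of a finite structure is an automorphism. For the last claim, apply this to both compositions of the homomorphisms from (a). ∎

**Lemma 11.** *If $q=(H,X)$ is minimal, then the number of color-prescribed answers in $G$ can be computed from the $2^{|X|}$ numbers $\#q(G_J)$.*

*Proof.* For $q'=q$ we have $\sum_x m_x(a)\le|X|$. So (1) counts the answers $a$ for which $\chi\circ a$ is a permutation of $X$.

If $h$ extends such an answer, then $\pi=\chi\circ h$ is an automorphism by Lemma 10(b), and $h\circ\pi^{-1}$ is color-prescribed. Thus $a=b\circ\sigma$, where $b$ is a color-prescribed answer and $\sigma$ is a permutation of $X$ that extends to an automorphism. Conversely, every such pair $(b,\sigma)$ gives an answer counted by (1). The pair is determined by $a$, since $\sigma=\chi\circ a$. It remains to divide by the number of these permutations $\sigma$. ∎

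**Corollary 12.** *Let $\Delta$ be a recursively enumerable class of minimal queries of bounded arity, let $\mathcal S$ be a decidable set of shapes, and let $c$ be a constant. Suppose every shape in $\mathcal S$ embeds with congestion $c$ into some query of $\Delta$. Then counting the answers of networks with shape in $\mathcal S$ reduces to $\#\mathsf{Hom}(\Delta)$.*

*Proof.* Enumerate $\Delta$ and search for an embedding by brute force. There are finitely many shapes for each $k$, so the search time and the size of the query found are bounded by a computable function of $k$. Now apply Lemmas 8 and 11. ∎

### 3.3 Normalization

Networks also capture arbitrary existential formulas. To handle negation, we use the folklore idea of splitting the complement of a relation by prefixes.

**Lemma 13.** *Given a structure $A$ and a formula $\varphi=\bar x\,\exists\bar y:\psi$, where $\psi$ is any quantifier-free formula, one can compute in fixed-parameter time a network $I$ with $O(|\varphi|)$ variables and $\#I=\#\varphi(A)$. If $\bar y$ is empty, all variables of $I$ can be taken to be free.*

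*Proof.* Treat equality as one more relation of $A$. Let $R$ be a relation of arity $p$. A *dead end* is a word over $V(A)$ of length at most $p$ that is not a prefix of a tuple of $R$, although all its proper prefixes are. There are at most $1+p\,|R|\,|V(A)|$ dead ends. Every tuple in $V(A)^p$ has exactly one prefix that is either a tuple of $R$ or a dead end.

The network has free variables $\bar x$ and quantified variables $\bar y$, all with domain $V(A)$. It also has the following quantified variables.

- For each atom $R(z_1,\dots,z_p)$, a variable $w$ ranges over the tuples and dead ends of $R$. Its constraints say that $z_j$ equals the $j$-th letter of $w$ whenever that letter exists.
- One variable $t$ ranges over the truth assignments to the atoms that satisfy $\psi$. Its constraint with each $w$ says that $t$ makes the corresponding atom true if and only if $w\in R$.

An assignment to $\bar x\bar y$ determines every $w$, and $w\in R$ holds exactly when the atom is true. So the assignment extends to a solution if and only if it satisfies $\psi$, and the extension is unique. This proves both claims. ∎

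The solutions of a network are the $k$-cliques of the graph whose vertices are the variable–value pairs and whose edges are the valid assignments to two distinct variables. So Lemma 13 also shows that deciding the existence of a homomorphism reduces to $\mathsf{Clique}$, and that counting homomorphisms reduces to $\#\mathsf{Clique}$.

## 4 The complexity of conjunctive queries

Throughout this section, $\Delta$ is a recursively enumerable class of minimal queries of bounded arity. We first prove the combinatorial lemma and then go through the five cases.

### 4.1 Rooted Brambles of Congestion Two

**Lemma 14.** *For every $k$ there is a $K$ with the following property. If $S$ is a node-well-linked set of at least $K$ vertices in a graph, then there are connected sets $B_1,\dots,B_k$ that pairwise intersect and all meet $S$, and no vertex lies in more than two of them.*

*Proof.* Define $m(1,t)=t$ and $m(p+1,t)=\max\{M,\,m(p,M)\}$, where $M=R(k,t)$. Put $s=m(k,k)$ and $K=s\cdot m(s,k)$. Suppose that the required sets do not exist.

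*Claim.* If $A_1,\dots,A_p$ are disjoint subsets of $S$, each with at least $m(p,t)$ vertices, then there are $t$ disjoint connected sets, each of which meets all of $A_1,\dots,A_p$.

We use induction on $p$, for all $t$ at once. For $p=1$, take singletons. For the step from $p$ to $p+1$, let $M=R(k,t)$. By induction, there are disjoint connected sets $W_1,\dots,W_M$ that each meet $A_1,\dots,A_p$. Pick $a_j\in W_j\cap A_1$. Since $S$ is node-well-linked, there are disjoint paths $P_1,\dots,P_M$ such that $P_j$ leads from $a_j$ to $A_{p+1}$.

The sets $W_j\cup P_j$ are connected and meet all of $A_1,\dots,A_{p+1}$. A vertex lies in at most one $W_j$ and at most one $P_j$, hence in at most two of these sets. By our supposition, no $k$ of them pairwise intersect. By Ramsey's theorem, $t$ of them are pairwise disjoint. This proves the claim.

Split $S$ into $s$ parts with at least $m(s,k)$ vertices each. The claim gives disjoint connected *rows* $T_1,\dots,T_k$ that meet every part. Thus $|T_i\cap S|\ge s=m(k,k)$. Apply the claim again, now to the sets $T_i\cap S$. This gives disjoint connected *columns* $U_1,\dots,U_k$, each of which meets every row.

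The sets $B_i=T_i\cup U_i$ are connected, meet $S$, and pairwise intersect. A vertex lies in at most one row and at most one column. So these sets are as required, a contradiction. ∎

### 4.2 Query Classes That Are Polynomial-time

The upper bounds in the first three cases all come from eliminating the components, as in [2, 7, 8].

**Lemma 15.** *Fix $d$. If $\mathsf{dss}(q)\le d$, then $\#q(G)$ can be computed in polynomial time using:*

*(i) tests for the existence of homomorphisms from structures whose Gaifman graphs are subgraphs of $\Gamma$, and*

*(ii) one count of the homomorphisms from a structure whose Gaifman graph is the contract of $q$.*

*These source structures have size polynomial in $|q|$.*

*Proof.* For each component $C$, let $R_C$ be the set of maps $N(C)\to V(G)$ that extend to a homomorphism $H[C\cup N(C)]\to G$. There are at most $|V(G)|^d$ candidates, or just one if $N(C)=\emptyset$. Each is checked by one test (i), after its values are fixed by unary relations. If some $R_C$ is empty, return $0$.

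Every tuple of $H$ lies within $X$ or within some $C\cup N(C)$. So a map $X\to V(G)$ is an answer exactly when it is a homomorphism from $H[X]$ and its restriction to each $N(C)$ lies in $R_C$. Add each $R_C$ with $N(C)\neq\emptyset$ to $G$ as a new relation, and add the corresponding tuple on $N(C)$ to $H[X]$. The answers are now counted by (ii). ∎

Each $N(C)$ is a clique of the contract. So if the contracts have treewidth at most $t$, then the dominating star size is at most $t+1$. In case 1, Fact 5 therefore handles both (i) and (ii) in polynomial time.

### 4.3 Query Classes That Are W[1]-equivalent

In case 2, we answer (i) with a $\mathsf{Clique}$ oracle and (ii) with Fact 5.

For hardness, let the contracts have treewidth at most $t$. In a tree decomposition of the contract, each clique $N(C)$ lies in some bag. Attach to that bag a tree decomposition of $\Gamma[C]$ with $N(C)$ added to all its bags. This shows

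$$\mathsf{tw}(\Gamma)\le\mathsf{tw}(\Gamma[Y])+t+1.$$

Hence the graphs $\Gamma[Y]$ have unbounded treewidth. By Fact 4 and Lemma 14, applied in $\Gamma[Y]$, every shape without free variables embeds with congestion two into some query of $\Delta$.

The *clique network* of a graph has $k$ variables that range over its vertices, with every pair constrained to be adjacent. If all variables are quantified, it has an answer exactly when the graph has a $k$-clique. Corollary 12 now gives W[1]-hardness.

### 4.4 Query Classes That Are #W[1]-equivalent

In case 3, let $d$ bound the dominating star size. We answer both (i) and (ii) with a $\#\mathsf{Clique}$ oracle.

For hardness, apply Fact 4 and Lemma 14 to the contracts. For every $k$, some query has pairwise intersecting sets $B_1,\dots,B_k\subseteq X$ that are connected in its contract, with every vertex in at most two of them. Add to $B_i$ every component that has a neighbor in $B_i$.

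The enlarged sets are connected in $\Gamma$, because each edge of the contract is an edge of $\Gamma$ or passes through a component. A component has at most $d$ neighbors, so it is added to at most $2d$ sets. Thus every shape without quantified variables embeds with congestion $\max\{2,2d\}$ into some query of $\Delta$.

If all variables of the clique network are free, its number of answers is $k!$ times the number of $k$-cliques. Corollary 12 gives #W[1]-hardness.

### 4.5 Query Classes That Are #W[2]-hard

The *$k$-star* is the shape with free variables $x_1,\dots,x_k$, one quantified variable $y$, and the constrained pairs $x_iy$. It embeds with congestion one into every query with $\mathsf{dss}\ge k$. Take a component $C$ with $|N(C)|\ge k$ for $y$, and take $k$ distinct singletons from $N(C)$ for the $x_i$.

**Dominating sets.** Given a graph on $[n]=\{1,\dots,n\}$, let each $x_i$ range over $[n]$ and let $y$ range over $[n]\cup([k-1]\times[n])$. The constraints are as follows.

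- If $y=u\in[n]$, then no $x_i$ may be equal or adjacent to $u$.
- If $y=(j,t)$, then $x_j\ge t$ and $x_{j+1}\le t$, and the other $x_i$ are unrestricted.

A tuple is an answer exactly when it fails to dominate the graph or fails to be strictly increasing. So the graph has $n^k-\#I$ dominating sets of size $k$. Corollary 12 gives #W[2]-hardness.

**The SETH bound.** Let $q$ be minimal, let $k=\mathsf{dss}(q)$, and let $r$ be the arity of the signature. Suppose that $\#q$ can be computed in time $O(n^{k-\varepsilon})$, where without loss of generality $\varepsilon<1$. If $r\ge k$, this is impossible, since there are databases with $\Omega(n^k)$ tuples to read. So assume $1\le r\le k-1$.

We use the splitting idea of Pătraşcu and Williams [18]. Given a $w$-CNF formula on $v$ variables, split the variables into $k$ nearly equal blocks. Let $x_i$ range over the assignments to block $i$, and let $y$ range over the clauses. The constraint on $x_iy$ says that $x_i$ satisfies no literal of $y$. The answers are the falsifying assignments, so the formula is satisfiable if and only if $\#I<2^v$.

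For fixed $w$ there are $\mathrm{poly}(v)$ clauses. So the domains have size at most $n=O(2^{v/k})$, and the tables take time $n\cdot\mathrm{poly}(v)$ to build. Lemmas 8 and 11 produce a constant number of databases with $O(n)$ elements, in time $O(n^r)\le O(n^{k-1})$. The total time is $O(n^{k-\varepsilon})=O(2^{(1-\varepsilon/k)v})$. Since $\varepsilon/k$ does not depend on $w$, SETH fails.

For $k\ge2$, the bound also holds for algorithms that merely probe tables of the relations instead of reading them. In that model the same reduction works for every $r$, because each entry of the constructed databases can be computed on demand in time $\mathrm{poly}(v)$.

### 4.6 Query Classes That Are #A[2]-equivalent

In a structure with $n$ elements, the numbers of answers to $\bar x\,\forall\bar y:\psi$ and to $\bar x\,\exists\bar y:\neg\psi$ add up to $n^{|\bar x|}$. So $\#\mathsf{Hom}(\Delta)$ always reduces to the complete problem for #A[2]. Together with Lemma 13, the same identity shows that counting the answers of arbitrary networks is #A[2]-hard.

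Now let the linked matching number of $\Delta$ be unbounded, and consider any shape with $k$ variables. Choose a query with a matching between $X$ and $Y$ whose set $S$ of endpoints in $Y$ is node-well-linked in $\Gamma[Y]$ and has at least $K$ vertices. Lemma 14, applied in $\Gamma[Y]$, gives sets $B_1,\dots,B_k\subseteq Y$. For each free variable $i$ of the shape, pick a vertex of $B_i\cap S$ and add its matching partner to $B_i$.

The sets remain connected and pairwise intersecting, and $B_i$ meets $X$ exactly when $i$ is free. The partner of $s\in S$ is added only to sets that contain $s$, so the congestion is still two. Thus every shape embeds with congestion two into some query of $\Delta$. Corollary 12 gives #A[2]-hardness.

This completes the proof of Theorem 1 for conjunctive queries.

## 5 Linear combinations of conjunctive queries

### 5.1 Complexity Monotonicity

A linear combination of queries is as hard as each of its terms [3, 5]. We include the short proof by Dedekind interpolation from [1].

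**Lemma 16.** *Let $Q=\sum_{i=1}^\ell\lambda_iq_i$ be a quantum query. Then $\#q_1(G)$ can be computed from $2^{\ell-1}$ values of $\#Q$, taken at direct products of $G$ with structures that are computable from $Q$ alone.*

*Proof.* An answer in a direct product is a pair of answers, so $\#q(G\times F)=\#q(G)\cdot\#q(F)$. For each $j\ge2$, find by exhaustive search a structure $F_j$ with $\#q_1(F_j)\ne\#q_j(F_j)$. Define a linear operator on functions of structures by

$$(\partial_jf)(G)=f(G\times F_j)-\#q_j(F_j)\,f(G).$$

It multiplies $\#q_i$ by $\#q_i(F_j)-\#q_j(F_j)$, so it annihilates $\#q_j$. Therefore

$$\partial_2\cdots\partial_\ell\,\#Q=\lambda_1\prod_{j=2}^{\ell}\bigl(\#q_1(F_j)-\#q_j(F_j)\bigr)\cdot\#q_1 .$$

The coefficient on the right is nonzero, and the left side expands into the stated values. ∎

No query $(H,X)$ has an identically zero counting function, since it has an answer in $H$. So Lemmas 16 and 10(b) also show that $\#Q$ determines $Q$ up to isomorphism of its terms.

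*Proof of Theorem 1 for quantum queries.* Let $\hat\Delta$ be the union of the supports of the members of $\Delta$. This class is recursively enumerable. Evaluating term by term reduces $\#\mathsf{Hom}(\Delta)$ to $\#\mathsf{Hom}(\hat\Delta)$. Conversely, given $q\in\hat\Delta$, enumerate $\Delta$ until $q$ appears in a support, and apply Lemma 16. The five cases now follow from Section 4.

For the SETH bound, apply Lemma 16 to a term with the largest dominating star size $k$. As before, we may assume that the arity is at most $k-1$. The products then have $O(n)$ elements and take time $O(n^{k-1})$ to build. ∎

### 5.2 Existential and Universal Formulas

Let $\overline G$ be obtained from $G$ by complementing every relation. In the graph setting, we take the usual loopless complement. The next lemma is the inclusion–exclusion argument of [3, 7], carried out in one step.

**Lemma 17.** *From an admissible formula $\varphi$ one can compute a quantum query $Q_\varphi$ such that $\#\varphi(G)=\#Q_\varphi(G)$ if $\varphi$ is existential, and $\#\varphi(G)=\#Q_\varphi(\overline G)$ if $\varphi$ is universal.*

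*Proof.* Fix the free variables $\bar x$. Call a formula *basic* if it is an existentially quantified, possibly empty, conjunction of atoms and equalities. Identify each formula with its indicator function on assignments to $\bar x$. After renaming quantified variables, a conjunction of basic formulas is basic. So the integer linear combinations of basic formulas form a ring that contains $1$. This ring contains every Boolean combination of basic formulas.

An existential $\varphi$ is such a Boolean combination. Put $\psi$ into disjunctive normal form, distribute $\exists\bar y$ over the disjunction, and move the literals on free variables out of its scope. This also works if $\psi$ contains unnegated equalities on arbitrary variables.

If $\varphi$ is universal, then $\neg\varphi$ is existential. After negations are pushed inward, its quantified variables occur only in negated atoms. The literal $\neg R(\bar z)$ holds in $G$ exactly when $R(\bar z)$ holds in $\overline G$. In the graph setting, $\neg E(u,v)$ holds in $G$ exactly when $u=v\vee E(u,v)$ holds in $\overline G$. So the previous paragraph applies to $\neg\varphi$ over $\overline G$, and hence also gives an expression for $\varphi=1-\neg\varphi$.

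Summing over all assignments to $\bar x$ expresses $\#\varphi$ as a linear combination of answer counts of basic formulas. Remove equalities by identifying variables, where a merged variable is free if one of its originals was. In the graph setting, drop the terms with a loop, which have no answers. Finally, replace each term by a minimal equivalent query and collect equivalent terms. This is effective by Lemma 10(a). ∎

*Proof of Theorem 2.* Complementation is an involution that preserves the domain and takes time $O(n^r)$ per relation in arity $r$. So Lemma 17 reduces counting for $\Phi$ to counting for $\{Q_\varphi\mid\varphi\in\Phi\}$. For the converse, enumerate $\Phi$ to find a formula with the given quantum query.

For the SETH bound with $k=\mathsf{dss}(Q_\varphi)$, we may again assume $r\le k-1$. Complementation then fits within the time bound. ∎

## 6 Conclusions

Every hardness result in the classification comes from embedding a network with constant congestion. The embedding is a star in case 4. In cases 2, 3, and 5, it is the bramble of Lemma 14, placed in the quantified variables, in the contract, or at a linked matching.

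The number $K$ in Lemma 14 grows much faster than the polynomial bounds known for unrooted brambles [14, 20]. This is harmless here, because it affects only the dependence on the parameter. The question raised in [7], whether a class of bounded linked matching number can be #A[2]-equivalent, is not settled by our argument.
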